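\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\om}{\omega}

\begin{document}

\title[Heisenberg models on trees: a short proof]
{Critical temperature of Heisenberg models on regular trees:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"ornberg and Ueltschi determined, to second order in the inverse
degree, the critical temperature of the weighted random loop models
that represent quantum Heisenberg systems on regular trees. We give a
short and self-contained proof of their theorem. Both phases are
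governed by one expectation, which is computed on a graph with a
single edge.
\end{abstract}

\maketitle

\section{Introduction and main result}

The purpose of this note is to simplify the proof of a theorem of
Bj\"ornberg and Ueltschi \cite{BU2}. The theorem concerns random loops
on the tree with $d$ children per vertex, where each loop receives a
weight $\theta>0$, and it gives two terms of the critical inverse
temperature as $d\to\infty$. We prove it for the full range of
parameters, using only elementary probability.

\subsection{Random-loop model}

Let $S$ be a finite tree, and fix $\beta,\theta>0$ and $u\in[0,1]$.
Under the measure $\PP_S$, the edges $e$ of $S$ carry independent
Poisson processes $\om_e$ of rate $\beta$ on the time circle
$[0,1)=\mathbb R/\mathbb Z$. Their points are called \emph{links}, and
$|\om_e|$ is the number of links on $e$. Independently of everything
else, each link is a \emph{cross} with probability $u$ and a
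\emph{double-bar} with probability $1-u$.

Attach a copy of the time circle to every vertex. To trace a
\emph{loop}, move along the circle at $x$ until a link on some edge
$xy$ is met, and then jump to the circle at $y$. Go on in the same
direction after a cross, and in the opposite direction after a
double-bar. Apart from the endpoints of links, every point $(x,t)$ lies
on exactly one loop. With $\ell(\om)$ the number of loops, the weighted
measure $\PP^{(\theta)}_S$ is defined by
\[
\EE_S^{(\theta)}[X]=\EE_S[X\theta^{\ell}]\,\big/\,\EE_S[\theta^{\ell}].
\]
It is invariant under rotations of time.

Let $T_m$ consist of generations $0,\dots,m$ of the tree with root
$\rho$ and $d$ children per vertex. We write $|x|$ for the generation
of $x$, and $\PP^{(\theta)}_m$ for $\PP^{(\theta)}_{T_m}$. The result
of \cite{BU2} is that long loops appear at
\begin{equation}\label{formula}
\frac{\beta_{\rm c}}{\theta}=\frac1d+\frac{\alpha_*}{d^2}+o(d^{-2}),
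\qquad
\alpha_*=1-\theta u(1-u)-\tfrac16\theta^2(1-u)^2,
\end{equation}
in the sense of Theorem~\ref{thm} below.

Most earlier work deals with $\theta=1$, where the edges are
independent. For $u=1$, Angel \cite{Ang} found infinite loops and
Hammond \cite{Ham1,Ham2} showed that the transition is sharp for large
$d$. For general $u$, formula \eqref{formula} was proved in \cite{BU1},
and Hammond and Hegde \cite{HH} showed that infinite loops persist for
all larger $\beta$. Betz, Ehlert, Lees and Roth \cite{BELR} obtained an
expansion to all orders by means of a branching process; they point out
that their techniques do not directly apply when $\theta\ne1$. For
$\theta\geq1$, Betz, Ehlert and Lees \cite{BEL} located the transition
to first order, and also treated Galton--Watson trees. We know of no
earlier proof of \eqref{formula} for general $\theta$ other than that
of \cite{BU2}.

\subsection{Quantum spin systems}

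The weight $\theta^\ell$ comes from the representations of T\'oth
\cite{Toth}, Aizenman and Nachtergaele \cite{AN}, and Ueltschi
\cite{Uel}. The choice $\theta=2$, $u=\frac12(1+\Delta)$ corresponds to
the spin-$\frac12$ hamiltonian
\[
H=-2\sum_{xy}\bigl(S^{(1)}_xS^{(1)}_y+S^{(2)}_xS^{(2)}_y
+\Delta S^{(3)}_xS^{(3)}_y\bigr),\qquad \Delta\in[-1,1].
\]
The correlation $\langle S^{(1)}_xS^{(1)}_y\rangle$ is then one quarter
of the probability that $(x,0)$ and $(y,0)$ share a loop. Similarly,
$\theta=3$ describes nematic correlations in a spin-1 system. These
facts motivate the model and are not used below.

\subsection{Main result}

Let $\{\rho\leftrightarrow m\}$ be the event that the loop through
$(\rho,0)$ contains a point $(x,t)$ with $|x|=m$, and put
\[
\sigma_m=\PP^{(\theta)}_m(\rho\leftrightarrow m).
\]
In particular $\sigma_0=1$. We fix $\alpha_0>0$ and always assume that
\begin{equation}\label{beta}
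\frac\beta\theta=\frac1d+\frac\alpha{d^2},\qquad|\alpha|\le\alpha_0.
\end{equation}

\begin{theorem}[Bj\"ornberg and Ueltschi \cite{BU2}]\label{thm}
Let $\theta>0$, $u\in[0,1]$ and $\delta>0$. There is $d_0$, depending
only on $\theta$, $\alpha_0$ and $\delta$, such that the following hold
for $d\ge d_0$ and $\beta$ as in \eqref{beta}.
\begin{itemize}
\item If $\alpha\le\alpha_*-\delta$, then $\lim_{m\to\infty}\sigma_m=0$.
\item If $\alpha\ge\alpha_*+\delta$, then
$\liminf_{m\to\infty}\sigma_m>0$.
\end{itemize}
\end{theorem}

The proof gives $d_0=2C\max\{1,1/\delta\}$ with
$C=C(\theta,\alpha_0)$. So $\delta$ may be taken of order $1/d$, and
the error term in \eqref{formula} is in fact $O(d^{-3})$.

\section{Proof of the main result}

From now on $d$ is large, and all constants, including those in
$O(\cdot)$, depend only on $\theta$ and $\alpha_0$. We abbreviate
$\PP^{(\theta)}_m$ and $\EE^{(\theta)}_m$ to $\bP$ and $\bE$, and write
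$\bE[X;A]$ for the expectation of $X$ times the indicator of $A$.

A \emph{subtree} is a connected subgraph $S$ of $T_m$ that contains
$\rho$. We let $\om_S$ be the restriction of $\om$ to the edges of $S$,
and $\partial S$ the set of edges $xy$ of $T_m$ with $x\in S$ and
$y\notin S$, always written in this order.

Call an edge \emph{multiple} if it carries at least two links. Let $K$
be the largest subtree all of whose edges are multiple, and let $N$ be
its number of edges. Let $L$ be the loop through $(\rho,0)$ in the
configuration $\om_K$. We write $L_x\in[0,1]$ for the time that $L$
spends at $x$, and $|L|=\sum_xL_x$ for its length. Finally, set
\begin{equation}\label{defR}
p=\frac{\beta}{\theta+\beta},\qquad
R=p\sum_{xy\in\partial K}L_x,\qquad \mu_m=\bE[R].
\end{equation}
We will see that $\mu_m$ is the mean number of links by which the loop
through $(\rho,0)$ leaves $K$.

\begin{proposition}\label{prop}
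There is a constant $C>0$ such that, for all $d>C$ and $m\ge2$,
\begin{equation}\label{mean}
\Bigl|\mu_m-1-\frac{\alpha-\alpha_*}{d}\Bigr|\le\frac C{d^2},
\end{equation}
and
\begin{align}
\sigma_m&\ge\mu_ms-Cs^2
&&\text{for }0\le s\le\min_{0\le j<m}\sigma_j,\label{lower}\\
\sigma_m&\le\mu_m\max_{m-k\le j<m}\sigma_j+(C/d)^k
&&\text{for }1\le k\le m.\label{upper}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
Take $d\ge2C\max\{1,1/\delta\}$.

If $\alpha\le\alpha_*-\delta$, then $\mu_m\le1-\frac\delta{2d}$ for
$m\geq2$, by \eqref{mean}. Let $\bar\sigma=\limsup_m\sigma_m$. Sending
first $m$ and then $k$ to infinity in \eqref{upper} gives
$\bar\sigma\le(1-\frac\delta{2d})\bar\sigma$, so $\bar\sigma=0$.

If $\alpha\ge\alpha_*+\delta$, then $\mu_m\ge1+\frac\delta{2d}$ for
$m\geq2$. Let $s=\min\{\sigma_1,\frac{\delta}{2Cd}\}$. This is
positive, because $\rho\leftrightarrow1$ whenever there is a link at
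the root. We have $\sigma_0,\sigma_1\ge s$ and $\mu_ms-Cs^2\ge s$, so
\eqref{lower} and induction give $\sigma_m\ge s$ for all $m$.
\end{proof}

Before proving the proposition we indicate where its ingredients come
from. The cluster $K$, and the factorization of $\theta^\ell$ across
its boundary, appear in \cite{BU2}, where they serve to bound a
remainder term. For $\theta=1$, renewal at edges with one link goes
back to \cite{Ang}, and the mean number of exits from $K$ is the
criterion of \cite{BELR}; see also \cite{KLM}. The description of an
edge with two links in Section~\ref{sec mean} is that of \cite{BU1}.

The simplification is to read the factorization as a statement about
conditional laws, and to apply it to all configurations at once. The
proof in \cite{BU2} splits the probability over three events, expands
the two main ones separately for the upper and for the lower bound, and
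controls ratios of partition functions by an induction on $m$. Here
these ratios cancel in the conditioning, and the single estimate
\eqref{mean} serves for both bounds. We also need neither a stochastic
domination theorem nor a comparison between consecutive $\sigma_m$.

\subsection{Conditional independence}

Inserting a link on $xy$ at time $t$ cuts the loops at $(x,t)$ and
$(y,t)$ and reconnects the four loose ends; other loops are unaffected.
Thus $\ell$ changes by at most one. If the two points were on different
loops, then these loops merge, whatever the type of the link.

For a subtree $S$, let $F_S$ be the event that no edge of $\partial S$
is multiple. Let $\om^y$ be the restriction of $\om$ to the tree formed
by $y$ and its descendants, which is a copy of $T_{m-|y|}$. The next
lemma is a loop analogue of the fact that the free random-cluster
measure on a tree is a product measure (see \cite{Gri}).

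\begin{lemma}\label{indep}
Fix a subtree $S$.
\begin{itemize}
\item[(a)] On $F_S$, the loop through $(\rho,0)$ in $\om$ consists of
the loop through $(\rho,0)$ in $\om_S$, together with those loops of
the $\om^y$, $xy\in\partial S$, that are joined to it by a link.
\item[(b)] Under $\bP(\,\cdot\mid F_S)$, the configurations $\om_S$,
$\om_{xy}$ and $\om^y$, for $xy\in\partial S$, are all independent. The
law of $\om_S$ is $\PP^{(\theta)}_S$ and that of $\om^y$ is
$\PP^{(\theta)}_{m-|y|}$. With probability $p$, $\om_{xy}$ is one link
at a uniform time, and otherwise it is empty.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $F_S$ occurs. Remove the links on $\partial S$ and put them
back one by one. Just before the link on $xy$ is restored, nothing
connects $y$ and its descendants to the rest of the tree. Hence this
link merges one loop of $\om^y$ into the loop at its other endpoint.
This proves (a), and shows that on $F_S$
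\[
\theta^{\ell(\om)}=\theta^{\ell(\om_S)}
\prod_{xy\in\partial S}\theta^{-|\om_{xy}|}\,\theta^{\ell(\om^y)}.
\]
The Poisson measure and the indicator of $F_S$ factorize in the same
way. An edge of $\partial S$ has weight $\ex^{-\beta}$ when it is empty
and $\ex^{-\beta}\beta/\theta$ when it has one link, so (b) follows.
\end{proof}

\subsection{Size of the cluster}

\begin{lemma}\label{tail}
There is a constant $c$ such that $\bP(N\ge k)\le(c/d)^k$ for all
$k\ge1$, and $\bP(F_S)\ge1-c/d$ for every subtree $S$ with one edge.
\end{lemma}

\begin{proof}
Let $\kappa=\max\{\theta,1/\theta\}$. Putting $j$ links on an empty
edge $e$ multiplies $\theta^\ell$ by at most $\kappa^j$. So, given the
links on all other edges, the probability that $e$ is multiple is at
most the probability that it is empty, times
\[
q=\sum_{j\ge2}\frac{(\kappa\beta)^j}{j!}=O(d^{-2}).
\]
Consequently, any $k$ given edges are all multiple with probability at
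most $q^k$. The case $k=1$ gives the second claim, since
$|\partial S|\le2d$.

If $N\ge k$, then $K$ contains a subtree with exactly $k$ edges. List
the $k+1$ vertices of such a subtree in breadth-first order. The last
one is a leaf, so the subtree is determined by saying which $k$ of the
$kd$ possible children of the first $k$ vertices are present. Hence
there are at most $\binom{kd}k\le(\ex d)^k$ such subtrees, and
$\bP(N\ge k)\le(\ex dq)^k$.
\end{proof}

By \eqref{beta},
\begin{equation}\label{dp}
dp=\frac{1+\alpha/d}{1+\beta/\theta}=1+\frac{\alpha-1}d+O(d^{-2}).
\end{equation}
In particular $0\le R\le dp(N+1)\le2(N+1)$, and Lemma~\ref{tail} yields
\begin{equation}\label{moments}
\bE[R^2]=O(1),\qquad \bE[R;N\ge2]=O(d^{-2}).
\end{equation}

\subsection{Proof of the bounds \eqref{lower} and \eqref{upper}}
\label{sec bounds}

Say that $xy\in\partial K$ is an \emph{escape} if it carries a link, at
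time $t$ say, such that $(x,t)\in L$ and the loop through $(y,t)$ in
$\om^y$ reaches generation $m$ of $T_m$. By Lemma~\ref{indep}(a), we
have $\rho\leftrightarrow m$ if and only if there is an escape or $L$
itself reaches generation $m$.

The event $\{K=S\}$ is the intersection of $F_S$ with an event that
depends only on $\om_S$. So Lemma~\ref{indep}(b) and rotation
invariance show that, given $K$ and $\om_K$, the edges
$xy\in\partial K$ are escapes independently, with probabilities
\[
p\,L_x\,\sigma_{m-|y|}.
\]

For $s$ as in \eqref{lower}, the conditional probability of no escape
is therefore at most $\ex^{-sR}\le1-sR+\frac12s^2R^2$. Taking
expectations and using \eqref{moments} gives \eqref{lower}.

Next let $1\le k\le m$. If $N<k$, then $K$ does not reach generation
$m$, and $1\le|y|\le k$ for all $xy\in\partial K$. A union bound over
the escapes gives
\begin{equation}\label{union}
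\sigma_m\le\bE\Bigl[\,\sum_{xy\in\partial K}pL_x\sigma_{m-|y|}\,;\,
N<k\Bigr]+\bP(N\ge k),
\end{equation}
and \eqref{upper} follows from Lemma~\ref{tail}.
\qed

\subsection{Proof of the estimate \eqref{mean}}
\label{sec mean}

If $N=0$ then $R=dp$. If $N=1$ then $R=dp|L|-pL_\rho$, because
$m\ge2$. We have $p\,\bP(N=1)=O(d^{-2})$ and $\bP(N\ge2)=O(d^{-2})$ by
Lemma~\ref{tail}. Together with \eqref{moments}, this gives
\begin{equation}\label{reduce}
\mu_m=dp\,\bigl(1+\bE[\,|L|-1;N=1]\bigr)+O(d^{-2}).
\end{equation}
Let $e$ be an edge at the root, viewed as a subtree. Then
$\{K=e\}=F_e\cap\{|\om_e|\ge2\}$, so by symmetry and
Lemma~\ref{indep}(b),
\begin{equation}\label{oneedge}
\bE[\,|L|-1;N=1]=d\;\bP(F_e)\;
\EE^{(\theta)}_e\bigl[\,|L|-1;|\om_e|\ge2\bigr].
\end{equation}
The last expectation refers to the model on the single edge $e$.

Suppose that $e$ carries exactly two links. Their times cut the circle
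into two arcs; let $I$ be the one containing $0$. Under $\PP_e$ its
mean length is $\frac23$, since two independent uniform points of
$[0,1]$ are at mean distance $\frac13$. With two crosses, $L$ follows
$I$ at $\rho$ and the other arc at the child. With two double-bars, it
follows $I$ at both vertices. With one link of each type, it covers
both circles. In summary:
\[
\begin{array}{l|ccc}
\text{types}&\text{probability}&\ell&\text{mean of }|L|-1\\ \hline
\text{two crosses}&u^2&2&0\\
\text{two double-bars}&(1-u)^2&2&1/3\\
\text{one of each}&2u(1-u)&1&1
\end{array}
\]
With $j$ links on $e$ we have $\theta^\ell\le\theta^2\kappa^j$ and
$|L|\le2$. Hence $\EE_e[\theta^\ell]=\theta^2+O(\beta)$, and three or
more links contribute $O(\beta^3)$. Therefore
\begin{align*}
\EE^{(\theta)}_e\bigl[\,|L|-1;|\om_e|\ge2\bigr]
&=\frac{\beta^2}{2\theta^2}
\Bigl(\tfrac13(1-u)^2\theta^2+2u(1-u)\theta\Bigr)+O(\beta^3)\\
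&=\frac{1-\alpha_*}{d^2}+O(d^{-3}).
\end{align*}
Insert this and $\bP(F_e)=1-O(d^{-1})$ into \eqref{oneedge}. Then
\eqref{reduce} and \eqref{dp} give
\[
\mu_m=\Bigl(1+\frac{\alpha-1}d\Bigr)\Bigl(1+\frac{1-\alpha_*}d\Bigr)
+O(d^{-2})=1+\frac{\alpha-\alpha_*}d+O(d^{-2}).
\]
This completes the proof of Proposition~\ref{prop}, and hence of
Theorem~\ref{thm}.
\qed

\begin{remark}
The argument of \cite{BU2} also shows that the decay in the first case
of the theorem is exponential. This can be recovered from
\eqref{union}. Fix $\delta$, let $\alpha\le\alpha_*-\delta$, and put
$\lambda=1-\frac\delta{4d}$. We claim that $\sigma_m\le\lambda^{m-1}$
for all $m$ when $d$ is large. This is trivial for $m\le1$. For
$m\ge2$, use \eqref{union} with $k=m$, the induction hypothesis, and
$|y|\le N+1$, to get
\[
\sigma_m\le\lambda^{m-2}\,\bE[R\lambda^{-N}]+(c/d)^m.
\]
Since $\lambda^{-N}-1\le(1-\lambda)N2^N$, Lemma~\ref{tail} gives
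$\bE[R\lambda^{-N}]=\mu_m+O(d^{-2})$. Thus
$\sigma_m\le\lambda^{m-2}(1-\frac\delta{2d}+O(d^{-2}))
\le\lambda^{m-1}$.
\end{remark}

\end{document}
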